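\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\lmin}{l_{\min}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Eig}{Eig}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Spectra of graph neighborhoods across all thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

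\begin{abstract}
Let $G_\eps$ be an $\eps$-thin manifold modeled on a finite metric graph. Grieser determined the eigenvalues of its Laplacian below the second threshold from scattering data, with exponentially small error. We do this for the entire spectrum. The error bound is explicit, holds for every $\eps$ and every index, does not depend on the vertex manifolds, and is optimal, including its constant. We also approximate the eigenfunctions, show that exponential accuracy is lost if only propagating modes are used, and find the quantum graph attached to each higher threshold. For resonant values of $\eps$ this graph acquires additional degrees of freedom.

The main tool is a comparison of quadratic forms, carried out one transverse mode at a time.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A finite graph $G$ can be thickened to a manifold $G_\eps$ by replacing each edge $e$ with a cylinder of length $2l_e$ and cross section $\eps Y_e$, and each vertex $v$ with a junction $\eps X_v$. Here $Y_e$ and $X_v$ are compact Riemannian manifolds. The standard example is a network of thin straight tubes in $\R^n$. We want to compute the eigenvalues of the Laplacian on $G_\eps$, with Dirichlet, Neumann, mixed or Robin boundary conditions, from data that do not depend on $\eps$.

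The distinct eigenvalues $\nu_0<\nu_1<\cdots$ of the cross sections are called thresholds. Grieser \cite{Gr} found the eigenvalues below $\eps^{-2}\lambda_{\max}$, for fixed $\lambda_{\max}<\nu_1$, up to $O(e^{-c/\eps})$. This accounts for the first $O(\eps^{-1})$ eigenvalues, and both the constants and the admissible range of $\eps$ depend on the junctions. He suggested that the method should extend to higher thresholds. Molchanov and Vainberg \cite{MV1,MV3} reach higher energies in fixed compact intervals which contain no threshold.

Here we treat the whole spectrum. For each $p\ge0$ we define below a sequence $\lambda^p_1\le\lambda^p_2\le\cdots$. It consists of the roots of a finite secular equation, which involves the modes belonging to $\nu_0,\dots,\nu_{p-1}$, and of certain $L^2$-eigenvalues of a limit space. Put $\lmin=\min_el_e$.

\begin{theorem}\label{thm:eps}
Let $K>0$ and $0<\eps<K\lmin$. For every $k\ge1$ the $k$th eigenvalue of $G_\eps$ satisfies
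\[
\bigl|\mu_k(G_\eps)-\eps^{-2}\lambda_k^p\bigr|\le 30K^2\eps^{-2}e^{-2K\lmin/\eps}
\]
whenever $\lambda^p_k\le\nu_p-K^2$. For each $k$ this condition holds for all large $p$.
\end{theorem}

There is no upper bound on $k$ and no exceptional set. Nothing is assumed about embedded eigenvalues, threshold resonances, trapping, or gaps between thresholds.

\subsection{Main results}
As in \cite{Gr} we put $N=\eps^{-1}$ and work on $X^N_G=\eps^{-1}G_\eps$, whose eigenvalues we denote by $\mu_1\le\mu_2\le\cdots$. Throughout,
\[
\ell=N\lmin .
\]
Let $Y$ be the disjoint union of two copies of each $Y_e$, one for each end of $e$. Attaching $[0,\infty)_\xi\times Y$ to $X^0=\bigsqcup_vX_v$ gives the limit space $X^\infty$. On $L^2(Y)$, let $\sigma$ interchange the two copies of each $Y_e$, and let $L$ be multiplication by $l_e$ on both. Put
\[
V_j=\ker(\Delta_Y+\nu_j),\qquad W_p=V_0\oplus\dots\oplus V_{p-1},
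\]
and let $\Pi_p$ be the orthogonal projection onto $W_p$. On $W_p$ write $A=A(\lambda)=(\lambda+\Delta_Y)^{1/2}$.

For $\lambda<\nu_p$ let $\cS_p(\lambda)$ be the space of solutions of $(\Delta+\lambda)E=0$ on $X^\infty$, with the given boundary conditions, for which $(I-\Pi_p)E$ is square integrable on the cylinders. We say that $E$ \emph{matches} if, for every edge $e$, the two corresponding components of $\Pi_pE$ fit together at $\xi=Nl_e$ to a $C^1$ function on the edge. List each $\lambda<\nu_p$ as often as the dimension of the space of matching $E\in\cS_p(\lambda)$. This list is finite. We continue it by repeating $\nu_p$, and call the result
\[
\lambda^p_1\le\lambda^p_2\le\dots\le\nu_p .
\]
These numbers are computed from scattering data as follows (Proposition~\ref{prop:secular}).
\begin{itemize}
\item For $\nu_{p-1}<\lambda<\nu_p$, they are the $L^2$-eigenvalues of $X^\infty$ and the roots of
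\begin{equation}\label{eq:open}
\det\bigl(I-e^{2iNLA(\lambda)}\sigma S(\lambda)\bigr)=0,
\end{equation}
where $S(\lambda)$ is the usual scattering matrix of $X^\infty$.
\item On all of $(-\infty,\nu_p)$, they are the $L^2$-eigenvalues having eigenfunctions with $\Pi_pE=0$, and the roots of equation \eqref{eq:secular}. That equation is analytic across the thresholds. Its only non-elementary ingredient is the analytic continuation of a M\"obius transform of the same matrix $S(\lambda)$.
\end{itemize}

\begin{theorem}[{\bf Main Theorem}]\label{thm:main}
For all $N>0$, $p\ge0$ and $k\ge1$,
\begin{equation}\label{eq:main}
\bigl|\min(\mu_k,\nu_p)-\lambda^p_k\bigr|\le\frac{\kappa^2}{\sinh^2(\kappa\ell)},\qquad \kappa=\sqrt{\nu_p-\min(\mu_k,\nu_p)} .
\end{equation}
The right side is at most $\ell^{-2}$, and is read as $\ell^{-2}$ if $\kappa=0$. If $\kappa'=\sqrt{\nu_p-\lambda_k^p}>1/\ell$, then $\mu_k<\nu_p$ and
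\begin{equation}\label{eq:apost}
|\mu_k-\lambda_k^p|\le30\,\kappa'^2e^{-2\kappa'\ell}.
\end{equation}
\end{theorem}

The cases $p=0,1$ give the Main Theorem of \cite{Gr} with explicit exponents (Corollary~\ref{cor:grieser}). The eigenfunctions are approximated with the same exponent and with an absolute constant (Theorem~\ref{thm:ef}). Since the bounds do not involve the $X_v$, these may even depend on $N$.

The next theorem shows that the bound cannot be improved. It also shows that the statement of \cite{Gr} does not extend verbatim past $\lambda_{\max}<\nu_1$.

\begin{theorem}\label{thm:sharp}
Let $G$ consist of two vertices and one edge.
\begin{enumerate}
\item[(a)] For every $p\ge0$ and $x>0$ there is a sequence of geometric data, lengths $N$ and indices $k$, with $\kappa\ell=x$, along which the ratio of the two sides of \eqref{eq:main} tends to $1$.
\item[(b)] For every $p\ge 0$ there are fixed geometric data and numbers $\kappa',c>0$ with the following property. For a sequence $N\to\infty$ some $k$ satisfies $\lambda_k^p=\nu_p-\kappa'^2$ and $|\mu_k-\lambda^p_k|\ge ce^{-2\kappa'\ell}$.
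\item[(c)] There is a plane Dirichlet waveguide for which, for every large $N$, equation \eqref{eq:open} has a root in $(\nu_0,\nu_1)$ at distance at least $e^{-C\sqrt N}$ from the spectrum of $X^N_G$. For a sequence $N\to\infty$ it has a root there at distance at least $cN^{-2}$.
\end{enumerate}
\end{theorem}

We turn to the quantum graph belonging to a threshold $\nu_q$. Take $A=A(\nu_q)$ on $W_q$. Up to decaying terms, a bounded solution at $\lambda=\nu_q$ has the form
\[
(2A)^{-1/2}\bigl(e^{-iA\xi}\phi+e^{iA\xi}\psi\bigr)+v^0,\qquad \phi,\psi\in W_q,\quad v^0\in V_q .
\]
Let $R\subset V_q$ be the space of those $v^0$ which occur with $\phi=0$ (the threshold resonances). Let $P,P^\perp$ be the projections of $V_q$ onto $R,R^\perp$. By Lemma~\ref{lem:threshold} every $\phi$ occurs, and
\[
\psi=S_*\phi,\qquad P^\perp v^0=\Gamma\phi
\]
with a unitary $S_*$ and a linear map $\Gamma:W_q\to R^\perp\subset V_q$. Write
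\[
\Theta_N=e^{2iNLA},\qquad \Theta_N\sigma S_*=e^{-iT_N}\quad(-\pi<T_N\le\pi),\qquad D=LA^{-1}.
\]
Let $d_N$ be the smallest eigenvalue of $|T_N|$, with $d_N=\pi$ if $q=0$.

Consider functions $f$ on the metric graph with edge lengths $2l_e$ which on $e$ take values in $\ker(\Delta_{Y_e}+\nu_q)$. Let $f(0),f'(0)\in V_q$ collect their values and inward derivatives at the ends of all edges. Define
\begin{align*}
\cA_\infty f&=-f'', && f(0)\in R,\quad f'(0)\perp R,\\
\cA_N(f,\phi)&=\bigl(-f'',\,D^{-1}(NT_N\phi-\Gamma^*f'(0))\bigr), && f(0)-\Gamma\phi\in R,\quad f'(0)\perp R .
\end{align*}
Here $\phi\in W_q$, and $\cA_N$ is self-adjoint for the squared norm $\|f\|^2+\la D\phi,\phi\ra$.

We say that two multisets \emph{agree on $J$ up to $\delta$} if there is a bijection between submultisets, each containing all the respective elements in $J$, which moves no element by more than $\delta$.

\begin{theorem}\label{thm:graph}
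Fix $q\ge0$ and $M>0$. Let $m_0\ge0$ be the multiplicity of $\nu_q$ as an $L^2$-eigenvalue of $X^\infty$, and put $w_k=N^2(\mu_k-\nu_q)$. There is $C$ such that the following holds for $N\ge C$.
\begin{enumerate}
\item[(a)] On $[-M,M]$ the $w_k$ agree up to $C/N$ with the eigenvalues of $\cA_N$ together with $m_0$ additional zeros.
\item[(b)] If $Nd_N\ge C$, the same is true with $\cA_\infty$ in place of $\cA_N$ and error $C/(Nd_N)$.
\item[(c)] Let $d>0$ and let $b$ be an eigenvalue of $\cA_\infty$ of multiplicity $m$. For large $N$ with $d_N\ge d$, the $w_k$ near $b$ are, up to $O(N^2e^{-2\ell\sqrt{\nu_{q+1}-\nu_q}})$, the roots of a monic polynomial of degree $m$, together with $m_0$ zeros if $b=0$. The coefficients of this polynomial are convergent power series in $1/N$ depending analytically on $\Theta_N$.
\end{enumerate}
\end{theorem}

\begin{remarks}\mbox{}
\begin{enumerate}
\item For $q=0$ we have $W_q=0$, and $\cA_N=\cA_\infty$ is the limit operator of \cite{Gr,MV2}.
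\item For $q\ge1$ the eigenphases of $\Theta_N\sigma S_*$ increase with $N$, at rates between the extreme eigenvalues of $2LA$. So $d_N<d$ only on a set of measure $O(d)$ in each unit interval, but $d_N=0$ for arbitrarily large $N$. Part (a) includes these resonant lengths.
\item In contrast to Theorem~\ref{thm:main}, the constants in Theorem~\ref{thm:graph} depend on the geometry and on $q$. At resonant lengths we extract only the leading term from the secular equation.
\end{enumerate}
\end{remarks}

\subsection{Outline of the proof of the Main Theorem}
We realize the $\lambda^p_k$ as eigenvalues of a self-adjoint operator $H_p$, in which the modes in $W_p$ live on the finite edges and all other modes live on half-lines. At an energy $\lambda<\nu_p$ the latter modes can be eliminated from the quadratic forms of both $H_p$ and $-\Delta_{X^N_G}$. A mode with decay rate $\kappa$ leaves a boundary term with coefficient $\kappa$ in the first case, and $\kappa\tanh(\kappa Nl_e)$ or $\kappa\coth(\kappa Nl_e)$ in the second. The identities
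\begin{equation}\label{eq:id}
(\kappa\tanh\kappa\ell)^2=\kappa^2-\frac{\kappa^2}{\cosh^2\kappa\ell},\qquad
(\kappa\coth\kappa\ell)^2=\kappa^2+\frac{\kappa^2}{\sinh^2\kappa\ell}
\end{equation}
show that the difference can be absorbed by shifting $\lambda$. On the rest of the manifold this shift acts with the favorable sign. Hence no estimate on the vertex manifolds is needed.

\subsection{Outline of the paper}
Sections~\ref{sec:setup} and \ref{sec:basics} fix the setting and introduce $H_p$. Section~\ref{sec:scatt} derives the secular equation. Theorems~\ref{thm:eps} and \ref{thm:main} and the estimate for eigenfunctions are proved in Section~\ref{sec:proof}, Theorem~\ref{thm:graph} in Section~\ref{sec:graph}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:examples}. The Appendix contains a lemma on matrix functions.

\subsection{Related work}
For the low Neumann eigenvalues see \cite{KZ,RS,EP} and the book \cite{Po}; low eigenvalues on forms are studied in \cite{La}. The closest results are those of Grieser and of Molchanov and Vainberg. The setting, the scattering subspaces and the matching conditions used here are taken from \cite{Gr}. The graph problem behind \eqref{eq:open} appears in \cite{MV1} for any number of propagating modes, with exponentially accurate asymptotics of scattering solutions away from thresholds and from a thin exceptional set. The papers \cite{MV2,MV3} treat eigenvalues as well, including those near $\nu_0$. Criteria for the absence of resonances at $\nu_0$ are given in \cite{Pan,BN}.

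Several of our tools are known in other contexts. Evanescent modes are included in secular equations for billiards \cite{SS} and in augmented scattering matrices \cite{KN}. The operator $B$ in Section~\ref{sec:scatt} is a version of Pavlov's intermediate Hamiltonian \cite{Pav}. Counting eigenvalues through Dirichlet-to-Neumann forms is familiar from \cite{Fr}. Graph operators on a Hilbert space enlarged by a finite-dimensional summand occur in \cite{EP}, where they arise from large vertex neighborhoods.

\medskip
{\bf Notation:} Scalar products are linear in the first argument. The constants $c,C>0$ do not depend on $N$ unless we say so.

\section{The setup: Combinatorial and geometric data}\label{sec:setup}
The data are those of \cite{Gr}.
\begin{itemize}
\item {\bf Combinatorial data:} a finite graph with at least one edge, possibly with loops and multiple edges, and numbers $l_e>0$.
\item {\bf Geometric data:} compact Riemannian manifolds $X_v$ of dimension $n\ge2$ and $Y_e$ of dimension $n-1$, an identification of $Y$ with a part of $\partial X^0$, and Dirichlet, Neumann or non-negative Robin conditions on the pieces of $\partial X^0\setminus Y$ and $\partial Y_e$. The metric and the boundary conditions are of product type on a collar of $Y$ in $X^0$ and on the cylinders.
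\end{itemize}
Let $\mathfrak q$ be the quadratic form of the Laplacian on $X^0$, with no condition imposed at $Y$. We assume enough regularity that $\mathfrak q$ is closed with domain compactly embedded in $L^2(X^0)$, and likewise for the form of $-\Delta_Y$. Solutions are understood in the form sense. The restriction of $u$ to $Y$ is denoted by $\gamma u$.

\section{Basics of the analysis}\label{sec:basics}
\subsection{Separation of variables}
Choose an orthonormal eigenbasis $\{\varphi\}$ on each $Y_e$. The pairs $2^{-1/2}(\varphi,\pm\varphi)$ form an orthonormal basis of $L^2(Y)$, whose elements $a$ we call \emph{channels}. They are joint eigenvectors of $-\Delta_Y$, $NL$ and $\sigma$, with eigenvalues $\nu(a)$, $\ell(a)\ge\ell$ and $\sigma(a)=\pm1$.

Write $u_a(\xi)$ for the components of a function on the cylinders, and $\gamma_au$ for those of $\gamma u$. Applying the one-dimensional trace inequality to each channel on the collar gives
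\begin{equation}\label{eq:trace}
\sum_a(1+\nu(a))^{1/2}|\gamma_au|^2\le C\bigl(\mathfrak q(u)+\|u\|^2\bigr).
\end{equation}
The matching conditions read
\begin{equation}\label{eq:match}
u_a'(\ell(a))=0\ \text{ if }\sigma(a)=1,\qquad u_a(\ell(a))=0\ \text{ if }\sigma(a)=-1 .
\end{equation}

\subsection{The operators $H_p$}
For $0\le p\le\infty$, with $\nu_\infty=\infty$, put $I_a=(0,\ell(a))$ if $\nu(a)<\nu_p$ and $I_a=(0,\infty)$ otherwise. On $L^2(X^0)\oplus\bigoplus_aL^2(I_a)$ consider the form
\[
\mathfrak h_p(u)=\mathfrak q(u|_{X^0})+\sum_a\int_{I_a}\bigl(|u_a'|^2+\nu(a)|u_a|^2\bigr)\,d\xi .
\]
Its domain consists of the $u$ for which this is finite, $u_a(0)=\gamma_au$ for all $a$, and $u_a(\ell(a))=0$ whenever $I_a$ is bounded and $\sigma(a)=-1$. The form is densely defined and closed. Let $H_p$ be its operator.

\begin{lemma}\label{lem:Hp}
$H_\infty$ is unitarily equivalent to $-\Delta_{X^N_G}$. For $p<\infty$ the spectrum of $H_p$ below $\nu_p$ consists of finitely many eigenvalues. With multiplicity, these are the $\lambda_k^p<\nu_p$.
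\end{lemma}
\begin{proof}
A function on $X^N_G$ is continuous across the middle of the edges exactly when its odd components vanish there. This gives the first claim.

Let $p<\infty$. If we drop the constraints $u_a(0)=\gamma_au$, we obtain the direct sum of a form with compact resolvent and a form bounded below by $\nu_p$. Finiteness follows by the min-max principle.

An eigenfunction of $H_p$ satisfies \eqref{eq:match} on the bounded $I_a$. Continue these components to $(0,\infty)$ as solutions of $-u_a''+\nu(a)u_a=\lambda u_a$. This is a bijection from $\ker(H_p-\lambda)$ onto the matching elements of $\cS_p(\lambda)$.
\end{proof}

We also write $\lambda^\infty_k=\mu_k$.

\section{Scattering solutions and matching conditions}\label{sec:scatt}
\subsection{The scattering subspace}
For $E\in\cS_p(\lambda)$ put $u^0=\Pi_pE|_{\xi=0}$ and $u^1=\Pi_p\partial_\xi E|_{\xi=0}$. Let $\cL_p(\lambda)\subset W_p\times W_p$ be the set of these pairs. Let $\cE_p(\lambda)$ be the space of $E\in\cS_p(\lambda)$ with $u^0=u^1=0$, that is, of $L^2$-eigenfunctions with $\Pi_pE=0$. These definitions also make sense for complex $\lambda$ near $(-\infty,\nu_p)$.

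\begin{lemma}\label{lem:L}
$\cL_p(\lambda)$ has dimension $\dim W_p$ and depends holomorphically on $\lambda$. The space $\cE_p(\lambda)$ is zero except for finitely many $\lambda$. For elements of $\cL_p(\lambda)$,
\begin{equation}\label{eq:green}
\la u^1,\tilde u^0\ra=\la u^0,\tilde u^1\ra\quad(\lambda\in\R),\qquad\quad \im\lambda\cdot\im\la u^1,u^0\ra\le0 .
\end{equation}
\end{lemma}
\begin{proof}
Delete the channels with $\nu(a)<\nu_p$, and their constraints, from $\mathfrak h_p$. Call the resulting form $\mathfrak b$ and its operator $B$. As in Lemma~\ref{lem:Hp}, $B$ has only finitely many eigenvalues, and no other spectrum, below $\nu_p$. Put $\gamma_p=\Pi_p\gamma$. Integration by parts in the deleted channels identifies $\cS_p(\lambda)$ with the pairs $(u,u^1)\in\Dom\mathfrak b\times W_p$ satisfying
\begin{equation}\label{eq:weak}
\mathfrak b(u,g)-\lambda\la u,g\ra=\la u^1,\gamma_pg\ra\quad\text{for all }g\in\Dom\mathfrak b,
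\end{equation}
and $u^0=\gamma_pu$. This gives \eqref{eq:green} and $\cE_p(\lambda)\subset\ker(B-\lambda)$.

Fix $\lambda_0<\nu_p$. Near $\lambda_0$,
\[
\gamma_p(B-\lambda)^{-1}\gamma_p^*=\frac{\Xi}{\lambda_0-\lambda}+\Xi_0(\lambda),
\]
where $\Xi_0$ is holomorphic, $\Xi\ge0$ and $\Ran\Xi=\gamma_p\ker(B-\lambda_0)$. For $\lambda\ne\lambda_0$ the space $\cL_p(\lambda)$ is the graph of this matrix. At $\lambda_0$, equation \eqref{eq:weak} is solvable exactly when $u^1\in\ker\Xi$, and then $u^0$ ranges over $\Xi_0(\lambda_0)u^1+\Ran\Xi$. In both cases
\[
u^1=h'+(\lambda_0-\lambda)h'',\qquad u^0=\Xi h''+\Xi_0(\lambda)u^1,\qquad (h',h'')\in\ker\Xi\oplus\Ran\Xi,
\]
is an injective parametrization of $\cL_p(\lambda)$. It is holomorphic in $\lambda$.
\end{proof}

\subsection{The secular equation}
For real $\lambda$, \eqref{eq:green} gives $|u^0+iu^1|=|u^0-iu^1|$. So there is a unitary matrix $\Sigma_p(\lambda)$, analytic on $(-\infty,\nu_p)$, with
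\[
\cL_p(\lambda)=\{(u^0,u^1):u^0-iu^1=\Sigma_p(\lambda)(u^0+iu^1)\}.
\]
On channels with $\nu(a)<\lambda$ we may instead use amplitudes, writing the solution as $(2A)^{-1/2}(e^{-iA\xi}\phi+e^{iA\xi}\psi)$. The contribution of these channels to $\la u^1,\tilde u^0\ra-\la u^0,\tilde u^1\ra$ is then
\begin{equation}\label{eq:flux}
i\bigl(\la\psi,\tilde\psi\ra-\la\phi,\tilde\phi\ra\bigr).
\end{equation}
Hence for $\nu_{p-1}<\lambda<\nu_p$ the space $\cL_p(\lambda)$ is given by $\psi=S(\lambda)\phi$ with $S(\lambda)$ unitary. This is the scattering matrix. On this interval
\[
\Sigma_p=A^{-1/2}\bigl[I-A+(I+A)S\bigr]\bigl[I+A+(I-A)S\bigr]^{-1}A^{1/2},
\]
so $S$ determines $\Sigma_p$ everywhere by analytic continuation.

With $\sigma_\pm=\frac12(I\pm\sigma)$, define the entire functions of $\lambda$
\[
M^0=\sigma_+\cos(NLA)+\sigma_-A^{-1}\sin(NLA),\qquad M^1=\sigma_+A\sin(NLA)-\sigma_-\cos(NLA).
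\]

\begin{proposition}\label{prop:secular}
The multiplicity of $\lambda<\nu_p$ among the $\lambda_k^p$ is $\dim\cE_p(\lambda)$ plus the nullity of the matrix in the equation
\begin{equation}\label{eq:secular}
\det\bigl(M^0-iM^1-\Sigma_p(\lambda)(M^0+iM^1)\bigr)=0 .
\end{equation}
For $\nu_{p-1}<\lambda<\nu_p$ this nullity equals that of the matrix in \eqref{eq:open}. For $\nu_{p-1}\le\lambda<\nu_p$ the space $\cE_p(\lambda)$ is the full $L^2$-eigenspace of $X^\infty$.
\end{proposition}
\begin{proof}
The $W_p$-valued solutions satisfying \eqref{eq:match} have Cauchy data $(M^0h,M^1h)$, with $h\in W_p$ uniquely determined. The map $E\mapsto(u^0,u^1)$ has kernel $\cE_p(\lambda)$. This proves the first claim. In terms of amplitudes, \eqref{eq:match} says $\phi=e^{2iNLA}\sigma\psi$, which proves the second. For the third, a channel with $\nu(a)\le\lambda$ carries no non-zero $L^2$ solution.
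\end{proof}

\subsection{The case of a threshold}
Let $p=q+1$ and let $\lambda$ be near $\nu_q$. On $W_p\times W_p$ use as coordinates the amplitudes $\phi,\psi\in W_q$, formed with $A(\lambda)$, and the $V_q$-components $v^0,v^1$ of $u^0,u^1$.

\begin{lemma}\label{lem:threshold}
There are a unitary $S_*$ and linear maps $\Gamma,\Omega$ with values in $R^\perp$ such that, for $\lambda$ near $\nu_q$, the space $\cL_{q+1}(\lambda)$ is given by
\begin{equation}\label{eq:normal}
\begin{aligned}
Pv^1&=O(\lambda-\nu_q),\\
P^\perp v^0-\Gamma\phi-\Omega P^\perp v^1&=O(\lambda-\nu_q),\\
\psi-S_*(\phi+i\Gamma^*v^1)&=O(\lambda-\nu_q).
\end{aligned}
\end{equation}
Each right side is a linear function of $(\phi,Pv^0,P^\perp v^1)$ which is holomorphic in $\lambda$ and vanishes at $\nu_q$.
\end{lemma}
\begin{proof}
By \eqref{eq:green} and \eqref{eq:flux}, elements of $\cL_{q+1}(\nu_q)$ satisfy
\begin{equation}\label{eq:iso}
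i\bigl(\la\psi,\tilde\psi\ra-\la\phi,\tilde\phi\ra\bigr)+\la v^1,\tilde v^0\ra-\la v^0,\tilde v^1\ra=0 .
\end{equation}
The bounded solutions are those with $v^1=0$, and for them $|\psi|=|\phi|$. Thus $(\phi,\psi,v^0,v^1)=(0,0,r,0)$ lies in $\cL_{q+1}(\nu_q)$ exactly when $r\in R$. Pairing with these elements gives $Pv^1=0$ on $\cL_{q+1}(\nu_q)$.

Suppose that $\phi$, $Pv^0$ and $P^\perp v^1$ vanish. Then $v^1=0$, so $\psi=0$ and $v^0\in R$, and hence $v^0=0$. By counting dimensions, $\cL_{q+1}(\nu_q)$ is a graph over $(\phi,Pv^0,P^\perp v^1)$. The other coordinates do not depend on $Pv^0$, so
\[
\psi=S_*\phi+Zv^1,\qquad P^\perp v^0=\Gamma\phi+\Omega v^1,
\]
with $S_*$ unitary. Apply \eqref{eq:iso} with $\phi=0$ and $\tilde v^1=0$. This gives $i\la Zv^1,S_*\tilde\phi\ra+\la v^1,\Gamma\tilde\phi\ra=0$, that is, $Z=iS_*\Gamma^*$. By Lemma~\ref{lem:L} the graph representation persists holomorphically near $\nu_q$.
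\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}
\subsection{Comparison of the forms}
Fix $p<r\le\infty$. For $\lambda<\nu_p$ put $\kappa_j=\sqrt{\nu_j-\lambda}$ and
\[
\delta_+(\lambda)=\frac{\kappa_p^2}{\sinh^2\kappa_p\ell},\qquad
\delta_-(\lambda)=\max_{p\le j<r}\frac{\kappa_j^2}{\cosh^2\kappa_j\ell}.
\]
Both functions extend continuously to $\lambda=\nu_p$. Since $x/\sinh x$ is decreasing, $\delta_-\le\delta_+\le\ell^{-2}$.

\begin{proposition}\label{prop:compare}
Let $k\ge1$ and $\mu=\min(\lambda^r_k,\nu_p)$. Then
\[
\mu-\delta_+(\mu)\le\lambda^p_k\le\mu+\delta_-(\mu).
\]
\end{proposition}
\begin{proof}
For $s\in\{p,r\}$ and $\lambda<\nu_p$, let $n_s(\lambda)=\#\{k:\lambda_k^s<\lambda\}$. By Lemma~\ref{lem:Hp} this is the index of $\mathfrak h_s-\lambda\|\cdot\|^2$, that is, the maximal dimension of a subspace on which this form is negative definite.

\medskip\noindent{\bf Step 1:} Eliminate the channels with $\nu(a)\ge\nu_p$, which we call high.

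Let $v$ be the part of $u\in\Dom\mathfrak h_s$ on $X^0$ and in the other channels, and let $\mathfrak c(v)$ be the corresponding part of $\mathfrak h_s(u)$. Neither $\mathfrak c$ nor its domain depends on $s$.

For a high channel put $\kappa(a)=\sqrt{\nu(a)-\lambda}$. Let $e_a$ solve $e_a''=\kappa(a)^2e_a$ on $I_a$ with $e_a(0)=1$, where $e_a$ decays if $I_a$ is unbounded and satisfies \eqref{eq:match} otherwise. Then
\[
m^s_a(\lambda):=-e_a'(0)=\begin{cases}
\kappa(a),&\nu(a)\ge\nu_s,\\
\kappa(a)\tanh(\kappa(a)\ell(a)),&\nu(a)<\nu_s,\ \sigma(a)=1,\\
\kappa(a)\coth(\kappa(a)\ell(a)),&\nu(a)<\nu_s,\ \sigma(a)=-1.
\end{cases}
\]
Write $u_a=(\gamma_av)e_a+g_a$, so that $g_a(0)=0$. Integration by parts gives
\begin{gather*}
\mathfrak h_s(u)-\lambda\|u\|^2=Q^s_\lambda(v)+\sum_{a\text{ high}}\int_{I_a}\bigl(|g_a'|^2+\kappa(a)^2|g_a|^2\bigr),\\
Q^s_\lambda(v)=\mathfrak c(v)-\lambda\|v\|^2+\sum_{a\text{ high}}m_a^s(\lambda)|\gamma_av|^2 .
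\end{gather*}
By \eqref{eq:trace} the last sum converges, and every $v\in\Dom\mathfrak c$ occurs with all $g_a=0$. Hence $n_s(\lambda)$ is the index of $Q^s_\lambda$.

\medskip\noindent{\bf Step 2:} Shift the energy.

Write $\delta_\pm=\delta_\pm(\lambda)$. By \eqref{eq:id}, $\ell(a)\ge\ell$ and $\kappa(a)\ge\kappa_p$, every high channel satisfies
\[
\kappa(a)^2-\delta_-\le m^r_a(\lambda)^2\le\kappa(a)^2+\delta_+ .
\]
The right side is $m_a^p(\lambda-\delta_+)^2$. If $\lambda+\delta_-<\nu_p$, the left side is $m^p_a(\lambda+\delta_-)^2$. Since $-\lambda\|v\|^2$ decreases in $\lambda$, we get $Q^p_{\lambda+\delta_-}\le Q^r_\lambda\le Q^p_{\lambda-\delta_+}$. Therefore
\begin{equation}\label{eq:count}
n_p(\lambda-\delta_+)\le n_r(\lambda)\le n_p(\lambda+\delta_-),
\end{equation}
where the second inequality requires $\lambda+\delta_-<\nu_p$.

\medskip\noindent{\bf End of proof:}
If $\lambda<\mu$, then $n_r(\lambda)<k$, so $\lambda^p_k\ge\lambda-\delta_+(\lambda)$ by \eqref{eq:count}. Letting $\lambda\uparrow\mu$ gives the lower bound.

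The upper bound is trivial if $\mu=\nu_p$. Otherwise let $\mu<\lambda<\nu_p$, so that $n_r(\lambda)\ge k$. Then $\lambda^p_k\le\lambda+\delta_-(\lambda)$. This follows from \eqref{eq:count} if the right side is less than $\nu_p$, and from $\lambda_k^p\le\nu_p$ if it is not. Now let $\lambda\downarrow\mu$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:eps} and \ref{thm:main}}
Proposition~\ref{prop:compare} with $r=\infty$ gives \eqref{eq:main}.

Put $x=\kappa\ell$ and $y=\kappa'\ell$, and assume $y>1$. By \eqref{eq:main} and \eqref{eq:id}, $y\le x\coth x\le x+1$. So $x\ge z:=y-1>0$, and in particular $\mu_k<\nu_p$. Moreover
\[
\frac{x}{\sinh x}\le\frac z{\sinh z}=(z+z\coth z)e^{-z}\le(2z+1)e^{-z}\le2e\,ye^{-y}.
\]
Since $4e^2<30$, this proves \eqref{eq:apost}.

The estimate in Theorem~\ref{thm:eps} follows by rescaling, because $y^2e^{-2y}$ decreases for $y\ge1$. Its condition holds for large $p$ since $\lambda^p_k\le\mu_k+\ell^{-2}$ and $\nu_p\to\infty$. \qed

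\begin{corollary}\label{cor:grieser}
Let $\tau_1\le\dots\le\tau_{k_0}$ be the $L^2$-eigenvalues of $X^\infty$ below $\nu_0$, and let $\lambda_{\max}<\nu_1$. For large $N$ exactly $k_0$ of the $\lambda^1_k$ lie below $\nu_0$, and
\begin{align*}
\mu_k&=\tau_k+O\bigl(e^{-2\ell\sqrt{\nu_0-\tau_k}}\bigr)&&(k\le k_0),\\
\mu_k&=\lambda^1_k+O\bigl(e^{-2\ell\sqrt{\nu_1-\lambda^1_k}}\bigr)&&(\nu_0\le\lambda_k^1\le\lambda_{\max}).
\end{align*}
\end{corollary}
\begin{proof}
We have $\lambda^0_k=\tau_k$ for $k\le k_0$ and $\lambda_k^0=\nu_0$ otherwise. Apply Proposition~\ref{prop:compare} with $(p,r)=(0,1)$. Here $\delta_-(\lambda)<\nu_0-\lambda$, so $\lambda^1_k<\nu_0$ implies $k\le k_0$. Conversely, if $k\le k_0$ then $\min(\lambda^1_k,\nu_0)\le\tau_k+\ell^{-2}<\nu_0$ for large $N$. The estimates are \eqref{eq:apost} for $p=0,1$.
\end{proof}

The $\lambda^1_k\in[\nu_0,\lambda_{\max}]$ are the embedded eigenvalues and the solutions of the matching problem analyzed in \cite[Section 5]{Gr}. So this is Grieser's Main Theorem with explicit exponents.

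\subsection{Eigenfunctions}
Let $\Lambda<\nu_p$ and assume $\kappa:=\sqrt{\nu_p-\Lambda}\ge1/\ell$. Fix once and for all a smooth $\chi_0:\R\to[0,1]$ which vanishes near $(-\infty,0]$ and equals $1$ on $[1,\infty)$. Put $\chi(\xi)=\chi_0(\kappa(2\ell-\xi))$.

We map the Hilbert space of $H_p$ to that of $H_\infty$ by laying each decaying tail along its edge. Thus $Jv=v$ on $X^0$ and in the channels with $\nu(a)<\nu_p$, and in the other channels
\[
(Jv)_a(\xi)=(\chi v_a)(\xi)+\sigma(a)(\chi v_a)(2\ell(a)-\xi),\qquad0<\xi<\ell(a).
\]
Let $\Eig_I(H)$ denote the spectral subspace of $H$ for an interval $I$, and let $I_\delta$ be the open $\delta$-neighborhood of $I$. For subspaces put $\dist(F,F')=\sup\{\dist(u,F'):u\in F,\ \|u\|\le1\}$.

\begin{theorem}\label{thm:ef}
There is an absolute constant $C_0$ with the following property. Put $\eta=C_0\kappa^2e^{-2\kappa\ell}$. For every compact interval $I\subset(-\infty,\Lambda]$ and every $\delta>0$, the map $J$ is injective on $\Eig_I(H_p)$ and
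\[
\dist\bigl(J\Eig_I(H_p),\Eig_{I_\delta}(H_\infty)\bigr)\le\eta/\delta .
\]
If also $\delta>\eta$, $I_{2\delta}\subset(-\infty,\Lambda]$, and no $\lambda^p_k$ lies in $I_{2\delta}\setminus I$, then the two spaces have the same dimension.
\end{theorem}
\begin{proof}
Let $v\in\Eig_{(-\infty,\Lambda]}(H_p)$, and let $v^\perp$ be its part in the channels with $\nu(a)\ge\nu_p$.

\medskip\noindent{\bf Step 1:} For $s\ge1/\kappa$,
\begin{equation}\label{eq:tail}
\|v^\perp\|_{L^2(s,\infty)}\le e^{-\kappa s}\|v\|,\qquad\|\partial_\xi v^\perp\|_{L^2(s,\infty)}\le3\kappa e^{-\kappa s}\|v\| .
\end{equation}

To avoid a loss depending on the number of eigenvalues, we use the subordination formula
\[
e^{-s\sqrt x}=\int_0^\infty\rho(s,t)e^{-tx}\,dt,\qquad\rho(s,t)=\frac{s}{2\sqrt\pi}\,t^{-3/2}e^{-s^2/4t}.
\]
An eigenfunction with eigenvalue $\lambda$ satisfies $v_a(\xi+s)=e^{-s\sqrt{\nu(a)-\lambda}}v_a(\xi)$. By linearity, all our $v$ therefore satisfy
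\[
v^\perp(\cdot+s)=\int_0^\infty\rho(s,t)\,e^{t\Delta_Y}\bigl(e^{tH_p}v\bigr)^\perp dt .
\]
The vector following $\rho$ has norm at most $e^{-t\nu_p}e^{t\Lambda}\|v\|=e^{-t\kappa^2}\|v\|$. This gives the first estimate. For the second, differentiate in $s$ and use $|\partial_s\rho|\le2\rho/s-\partial_s\rho$. This gives the factor $(2/s+\kappa)e^{-\kappa s}$.

\medskip\noindent{\bf Step 2:} $J$ nearly intertwines the two operators.

The function $Jv$ satisfies \eqref{eq:match} and equals $v$ near $\xi=0$, so $Jv\in\Dom H_\infty$. The vector $(H_\infty J-JH_p)v$ is obtained from $-2\chi'\partial_\xi v^\perp-\chi''v^\perp$ by the folding in the definition of $J$, which has norm at most $\sqrt2$. By \eqref{eq:tail} with $s=2\ell-1/\kappa\ge\ell$,
\begin{equation}\label{eq:inter}
\|(H_\infty J-JH_p)v\|\le C_1\kappa^2e^{-2\kappa\ell}\|v\|
\end{equation}
with $C_1$ absolute. Next, $\|J\|\le\sqrt2$, and $J$ is isometric on vectors whose tails vanish for $\xi>\ell$. Splitting $v^\perp$ at $\xi=\ell$ and using \eqref{eq:tail} gives
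\[
\|Jv\|\ge\bigl(\sqrt{1-e^{-2}}-\sqrt2\,e^{-1}\bigr)\|v\|\ge0.4\,\|v\| .
\]

\medskip\noindent{\bf End of proof:}
We use the argument of Davis and Kahan \cite{DK}. Let $I=[c-r,c+r]$. Let $Z$ be the restriction of $J$ to $\Eig_I(H_p)$, followed by the spectral projection of $H_\infty$ for $\R\setminus I_\delta$. By \eqref{eq:inter},
\[
(r+\delta)\|Z\|\le\|(H_\infty-c)Z\|\le r\|Z\|+C_1\kappa^2e^{-2\kappa\ell}.
\]
This proves the estimate with $C_0=\max(3C_1,6)$.

Under the additional hypotheses the distance is less than $1$, so $\dim\Eig_I(H_p)\le\dim\Eig_{I_\delta}(H_\infty)$. Conversely, if $\mu_k\in I_\delta$ then \eqref{eq:main} gives $|\mu_k-\lambda_k^p|\le6\kappa^2e^{-2\kappa\ell}<\delta$. Hence $\lambda^p_k\in I$, and the dimensions are equal.
\end{proof}

\section{Identifying the quantum graph at a threshold}\label{sec:graph}
\begin{proof}[Proof of Theorem \ref{thm:graph}]
Put $t=1/N$ and $\lambda=\nu_q+t^2w$, where $w$ lies in a fixed disc in $\C$. In this range Theorem~\ref{thm:main} allows us to replace $\mu_k$ by $\lambda_k^{q+1}$, at the cost of an error $O(N^2e^{-2\ell\sqrt{\nu_{q+1}-\nu_q}})$ in $w$. For large $N$ the spaces $\cE_{q+1}(\lambda)$ contribute exactly $m_0$ values $w=0$. It remains to find the matching elements of $\cL_{q+1}(\lambda)$. We write $T=T_N$ and $U=e^{-iT}$.

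\medskip\noindent{\bf Step 1:} Rescale the secular matrix.

The solutions of $-f''=wf$ on the metric graph are parametrized by $h\in V_q$. On a channel with $L$-eigenvalue $l$ we take
\[
f_a(s)=h_a\cos\bigl(\sqrt w(l-s)\bigr)\qquad\text{or}\qquad f_a(s)=h_aw^{-1/2}\sin\bigl(\sqrt w(l-s)\bigr),
\]
according as $\sigma(a)=1$ or $-1$. The $W_{q+1}$-valued solutions $g$ satisfying \eqref{eq:match} are then parametrized by $(h,\phi)$, through
\[
v^0=f(0),\qquad v^1=tf'(0),\qquad\psi=\sigma e^{-2iNLA(\lambda)}\phi .
\]
Insert this into \eqref{eq:normal}. Multiply the first row by $N$ and the third by $N\Theta_N\sigma$. Since $2NL(A(\lambda)-A(\nu_q))=twD+O(t^3)$, the rows become
\begin{equation}\label{eq:rows}
Pf'(0),\qquad P^\perp f(0)-\Gamma\phi,\qquad N(I-U)\phi-iwD\phi-iU\Gamma^*f'(0),
\end{equation}
up to linear functions of $(h,\phi)$ which are holomorphic in $w$ and of norm $O(t)$.

The function $\omega(s)=is/(1-e^{-is})$ is smooth and non-zero on $[-\pi,\pi]$, and $\omega(0)=1$. Multiply the third row by $-i(NT+i)^{-1}\omega(T)$, and call the resulting square matrix $F_N(w)$. Its kernel is the space of matching elements of $\cL_{q+1}(\lambda)$. Since $\|(NT+i)^{-1}T\|\le t$, we have $F_N=F^0_N+O(t)$, where
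\[
F_N^0(w)(h,\phi)=\Bigl(Pf'(0),\ P^\perp f(0)-\Gamma\phi,\ (NT+i)^{-1}\bigl(NT\phi-wD\phi-\Gamma^*f'(0)\bigr)\Bigr).
\]
The kernel of $F_N^0(w)$ is the $w$-eigenspace of $\cA_N$.

\medskip\noindent{\bf Step 2:} Bound the inverse of $F^0_N$.

Integration by parts shows that $\cA_N$ is the operator of the closed form $\int|f'|^2+N\la T\phi,\phi\ra$ on $\{P^\perp f(0)=\Gamma\phi\}$. The restriction of this form to $\phi=0$ is the form of $\cA_\infty$. So the counting functions of $\cA_N$ and $\cA_\infty$ differ by at most $\dim W_q$.

Suppose $F_N^0(w)(h,\phi)=r=(r_1,r_2,r_3)$. Choose $f_0$ on the graph with $f_0'(0)=r_1$, $f_0(0)=r_2+\Gamma r_3$ and $\|f_0\|_{H^2}\le C|r|$. Then $(f-f_0,\phi-r_3)\in\Dom\cA_N$. Since $\Gamma^*r_1=0$,
\[
(\cA_N-w)(f-f_0,\phi-r_3)=\bigl(f_0''+wf_0,\ (iD^{-1}+w)r_3\bigr).
\]
By self-adjointness and $|h|\le C\|f\|$ we obtain, uniformly in $N$,
\begin{equation}\label{eq:inv}
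\|F^0_N(w)^{-1}\|\le C\bigl(1+\dist(w,\spec\cA_N)^{-1}\bigr).
\end{equation}

\medskip\noindent{\bf Step 3:} For fixed $N$ we have $\|F_N(w)^{-1}\|=O(1/|\im w|)$.

Let $u=(u^0,u^1)$ be the Cauchy data of $g$. Integration by parts over the half-edges gives $\im\la u^1,u^0\ra=\im\lambda\,\|g\|^2$. On $\cL_{q+1}(\lambda)$ this quantity is zero or has the opposite sign, by \eqref{eq:green}. Comparing $u$ with its orthogonal projection onto $\cL_{q+1}(\lambda)$ gives
\[
|\im\lambda|\,\|g\|^2\le2|u|\dist\bigl(u,\cL_{q+1}(\lambda)\bigr).
\]
With constants depending on $N$, the norms $\|g\|$, $|u|$ and $|(h,\phi)|$ are equivalent, and the distance is bounded by $|F_N(w)(h,\phi)|$. The claim follows.

\medskip\noindent{\bf End of proof:}
Lemma~\ref{lem:rouche}, applied to $F_N$ and $F^0_N$ with $M+1$ in place of $M$, gives (a).

For (b), we have $\|(NT+i)^{-1}\|\le1/(Nd_N)$. Hence $F_N=F^\infty+O(1/(Nd_N))$, where
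\[
F^\infty(w)(h,\phi)=\bigl(Pf'(0),\ P^\perp f(0)-\Gamma\phi,\ \phi\bigr).
\]
The kernel of $F^\infty(w)$ is the $w$-eigenspace of $\cA_\infty$. The same choice of $f_0$ proves \eqref{eq:inv} for $F^\infty$ and $\cA_\infty$, so Lemma~\ref{lem:rouche} applies again.

For (c), go back to the exact rows leading to \eqref{eq:rows}, and omit the factor $N$ in the third. Regard $\Theta=\Theta_N$ as an independent variable. The resulting matrix is holomorphic in $(w,t,\Theta)$, and at $t=0$ its determinant is $\det F^\infty(w)\det(I-\Theta\sigma S_*)$. On the compact set of unitary $\Theta$ corresponding to $d_N\ge d$ the second factor is non-zero. So for small complex $t$, uniformly near this set, the determinant has exactly $m$ zeros in a fixed small disc around $b$. Their power sums are given by contour integrals, and hence are holomorphic in $(t,\Theta)$. The same is then true of their elementary symmetric functions.
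\end{proof}

The last argument also works at any $\lambda_0\in(\nu_{p-1},\nu_p)$. With $\lambda=\lambda_0+w/N$, the determinant in \eqref{eq:open} is holomorphic in $w$, $1/N$ and $e^{2iNLA(\lambda_0)}$. This gives the corresponding convergent expansions between thresholds.

\section{Examples; proof of Theorem \ref{thm:sharp}}\label{sec:examples}
Let $G$ have one edge, with $l_e=1$, and two vertices with the same vertex manifold. Let $Y_e=[0,\pi]$ with Dirichlet conditions. Then $\ell=N$ and $\nu_j=(j+1)^2$, and all problems split into an even and an odd part under $\sigma$. We write $m_+=\kappa\tanh\kappa N$ and $m_-=\kappa\coth\kappa N$.

\subsection{Optimality of the bound}
Take $X_v=[-1,0]\times[0,\pi]$ with metric $(1+s\beta(\xi))(d\xi^2+dy^2)$, where $0\le\beta\in C_0^\infty(-1,0)$, $\int\beta=1$, and $s>0$ is small. Impose Neumann conditions at $\xi=-1$ and Dirichlet conditions on the sides. The modes decouple into the equations
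\[
-u''+\nu_ju=\lambda(1+s\beta)u,\qquad u'(-1)=0 .
\]

The modes $j>p$ have no spectrum below $\nu_p$. The modes $j<p$ contribute the same eigenvalues to $H_p$ and $H_\infty$. Near $\nu_p$ these are the solutions of
\begin{equation}\label{eq:low}
\prod_{j<p}\sin\bigl(2N\sqrt{\lambda-\nu_j}+\theta_j(s,\lambda)\bigr)=0,
\end{equation}
with smooth phases $\theta_j$. The mode $p$ contributes at most one eigenvalue below $\nu_p$ in each parity, by Neumann bracketing at $\xi=0$. For $j=p$ and $\lambda=\nu_p-\kappa^2$ put
\[
g(s,\kappa^2)=-u'(0)/u(0)=\nu_ps+O(s^2+\kappa^2),
\]
which is analytic near $(0,0)$. The eigenvalue equation of this mode is $g=\kappa$ for $H_p$, in both parities, and $g=m_\pm$ for $H_\infty$. The first equation has a root $\kappa'=\nu_ps+O(s^2)$.

\medskip\noindent{\bf Proof of (a).}
For large $N$ choose $s$, by the implicit function theorem, so that $\kappa=x/N$ solves $g=m_-$. Then $s=O(1/N)$ and $N\kappa'\to x\coth x$.

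At $(s,\lambda)=(0,\nu_p)$ the product in \eqref{eq:low} is a non-zero trigonometric polynomial in $N$. Let $N\to\infty$ along a sequence on which it stays away from zero. Then the modes $j<p$ have no eigenvalue within $O(N^{-2})$ of $\nu_p$.

For $H_\infty$ the even eigenvalue of the mode $p$ lies below the odd one, by the min-max principle. So $H_p$ and $H_\infty$ have the same number $k$ of eigenvalues below $\nu_p$, and the largest ones are $\lambda_k^p=\nu_p-\kappa'^2$ and $\mu_k=\nu_p-x^2/N^2$. Thus
\[
N^2(\mu_k-\lambda^p_k)\to x^2\coth^2x-x^2=x^2/\sinh^2x .
\]

\medskip\noindent{\bf Proof of (b).}
Fix a small $s$. Then $\tau=\nu_p-\kappa'^2$ is one of the $\lambda^p_k$ for every $N$. Let $N\to\infty$ along a sequence on which the product in \eqref{eq:low} stays away from zero at $\lambda=\tau$.

By \eqref{eq:apost}, the corresponding $\mu_k=\nu_p-\kappa^2$ is within $O(e^{-2\kappa'N})$ of $\tau$. It therefore belongs to the mode $p$, and
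\[
|g(s,\kappa^2)-\kappa|=|m_\pm-\kappa|\ge\kappa e^{-2\kappa N}.
\]
The left side is a Lipschitz function of $\kappa$ which vanishes at $\kappa'$. Hence $|\mu_k-\tau|\ge ce^{-2\kappa'N}$. \qed

\subsection{Propagating modes do not suffice}
We prove (c). Take the plane domain
\[
X_v=\{0\le y\le\pi,\ \zeta(y)\le\xi\le0\},\qquad\zeta(y)=-1+\tfrac1{\sqrt3}\arcsin\bigl(\tfrac12\cos y\bigr),
\]
with Dirichlet conditions. We work at the threshold $\nu_1=4$.

\medskip\noindent{\bf Step 1:} $R=0$ and $\Gamma\ne0$.

Let $u$ be a bounded solution at $\lambda=4$ on one component of $X^\infty$, with $\phi=0$ and hence $\psi=0$. We may take $u$ real. By odd reflection in $y=0,\pi$ it is smooth up to the boundary. Following Rellich \cite{Re}, consider the divergence-free vector field
\[
2u_\xi\nabla u-(|\nabla u|^2-4u^2)\,\partial_\xi .
\]
Its flux through the sides is zero. Its flux through a cross section is $\int(u_\xi^2-u_y^2+4u^2)\,dy$, which tends to $0$ as $\xi\to\infty$ because $u$ is a multiple of $\sin2y$ up to decaying terms. Its flux through the curved end is $\int(\partial_nu)^2n_\xi$, where $n_\xi<0$. So $\partial_nu=0$ there, and $u=0$ by unique continuation. Thus $R=0$.

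On the other hand,
\[
E=\sin y\,\bigl(2\sin(\sqrt3(\xi+1))-\cos y\bigr)
\]
is a bounded solution at $\lambda=4$ which vanishes on the boundary and has $v^0\ne0$. So $\Gamma\ne0$.

\medskip\noindent{\bf Step 2:} Reduce to a phase equation.

In each parity the quantities in \eqref{eq:normal} are scalars, and the coefficients are the same for both parities. Add the condition $v^1=-mv^0$, with $m$ real and small. Solving gives $\psi=e^{i\vartheta(\lambda,m)}\phi$, with $\vartheta$ analytic near $(4,0)$. By \eqref{eq:green} and \eqref{eq:flux} the function $\vartheta$ is real, and by \eqref{eq:normal}
\[
\partial_m\vartheta(4,0)=-|\Gamma|^2\ne0 .
\]
Put $\Phi(\lambda,m)=2N\sqrt{\lambda-1}+\vartheta(\lambda,m)$. For $\lambda=4-\kappa^2$ with $\kappa>0$ small, the roots of \eqref{eq:open} are given by $\Phi(\lambda,\kappa)\in\pi\Z$. Every $\lambda^2_k$ in this range satisfies $\Phi(\lambda,m_\pm(\lambda))\in\pi\Z$ for one of the signs.

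\medskip\noindent{\bf Step 3:} Compare the roots.

Let $\lambda=4-\kappa^2$ be a root of \eqref{eq:open} with $N^{-1}\le\kappa\le\sqrt{10/N}$. Then $\kappa e^{-2\kappa N}\le|m_\pm-\kappa|\le\kappa$, so for large $N$
\[
\dist\bigl(\Phi(\lambda,m_\pm(\lambda)),\pi\Z\bigr)\ge c\kappa e^{-2\kappa N}.
\]
In the notation of Section~\ref{sec:proof}, $|dm_\pm/d\lambda|=\int_0^Ne_a^2\le N$. So $\Phi(\cdot,m_\pm(\cdot))$ has Lipschitz constant $O(N)$ to the left of $4$. Also $4-\lambda=\kappa^2\ge\kappa/N$. It follows that $\lambda$ has distance at least $c\kappa N^{-1}e^{-2\kappa N}$ from all the $\lambda_k^2$. By Theorem~\ref{thm:main} with $p=2$, every $\mu_k\le5$ is within $O(e^{-4N})$ of $\lambda_k^2$. Hence
\[
\dist\bigl(\lambda,\spec(-\Delta_{X^N_G})\bigr)\ge c\kappa N^{-1}e^{-2\kappa N}.
\]

As $\kappa^2$ runs through $[1/N,10/N]$, the function $\Phi(4-\kappa^2,\kappa)$ changes by $3\sqrt3+o(1)>\pi$. So for every large $N$ there is a root in this range, which gives the bound $e^{-C\sqrt N}$. Finally, $\Phi(4-N^{-2},N^{-1})$ is continuous in $N$ and tends to infinity. So $\kappa=1/N$ is a root for a sequence $N\to\infty$, which gives the bound $cN^{-2}$. \qed

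\section{Appendix: Zeros of matrix functions}
\begin{lemma}\label{lem:rouche}
Let $F^0,F$ be holomorphic square matrix functions on $|w|<M+3$. Let $\mathcal Z\subset\R$ be a multiset with at most $n_0$ elements in $[-M-3,M+3]$. Assume:
\begin{enumerate}
\item[(i)] $\dim\ker F^0(w)$ is the multiplicity of $w$ in $\mathcal Z$, and $\|F^0(w)^{-1}\|\le C_1(1+\dist(w,\mathcal Z)^{-1})$ for $w\notin\mathcal Z$;
\item[(ii)] $\|F(w)^{-1}\|=O(1/|\im w|)$ for $w\notin\R$, with any constant;
\item[(iii)] $\|F-F^0\|\le\eta$, where $0<\eta<1/(8C_1(n_0+1))$.
\end{enumerate}
Then the zeros of $\det F$ are real and have order $\dim\ker F(w)$. They agree with $\mathcal Z$ on $[-M,M]$ up to $8C_1n_0\eta$.
\end{lemma}
\begin{proof}
By (ii) the zeros are real. Near a zero $w_0$, the local Smith form reduces $F$, by invertible holomorphic factors, to a diagonal matrix with entries $(w-w_0)^{k_i}$. By (ii) all $k_i\le1$, so the order of the zero is $\dim\ker F(w_0)$. By (i) the same holds for $F^0$.

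Put $\rho=4C_1\eta<1$. Outside the open $\rho$-neighborhood of $\mathcal Z$ we have $\eta\|F^0(w)^{-1}\|\le\frac12$. So $F^0+s(F-F^0)$ is invertible there for $0\le s\le1$. Each component of this neighborhood which meets $[-M,M]$ has diameter at most $2n_0\rho<1$. By the argument principle, it contains equally many zeros of $\det F$ and of $\det F^0$.
\end{proof}

\end{document}
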